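# The probability of domain wall lattice formation in two spatial dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that an $S_5\times Z_2$ field theory quenched on an $L_x\times L_y$ torus can end in a lattice of domain walls. We prove this from the damped field equation, following the solution from the birth of the walls to infinite time. For a quench from weak short-range noise, with strong damping and $(L_y/L_x)\ln L_x\to0$, we find the exact limiting law of the final state. It is the homotopy class of a Gaussian loop in the Desargues graph. The probability of a lattice tends to one as the number of correlation domains grows, and the number of walls is proportional to the number of domains. We also show that every reduced sequence of walls can form at every aspect ratio, and we bound the probability of reaching the vacuum in terms of the lifetime of the wall junctions.

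## I. Introduction

A field quenched through a symmetry breaking transition loses energy until it comes to rest, and it need not come to rest in a vacuum. In models where walls and antiwalls can repel, it may stop in a periodic array of walls. No conserved charge protects such an array, so whether it forms is a question about the dynamics.

Pogosian and Vachaspati [1] constructed these lattices and recognized their Toda interaction. They estimated the formation probability in one dimension by treating neighboring pairs as independent. Simulations followed in Ref. [2]. Antunes and Vachaspati [3] then measured the probability and the number of walls in two dimensions as functions of $R=L_y/L_x$, in boxes of length up to 500. To our knowledge, lattice formation has not been derived from the field equation, even in one dimension.

Here we give such a derivation. We attach a non-abelian invariant to junction-free fields, prove that it survives all wall annihilations, and show that a random field is very unlikely to have the trivial value. The results are Theorems 1–3 of Sec. IV.

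Several ingredients have precedents. The domain picture is Kibble's [4]. Hairer, Lê and Rosati [5] showed that weak noise produces a Gaussian pattern of fronts in the scalar Allen–Cahn equation. Collective coordinates for slow fronts go back to Ref. [6] and were developed for damped wave equations in Refs. [7, 8]. Multiple-well gradient flows are treated in Ref. [9], and fundamental groups of complements of triple-coincidence sets in Ref. [10]. Stripe probabilities for Ising quenches were related to percolation in Ref. [11].

## II. The model

We use the model of Ref. [3], with $h/\lambda=-3/20$. The field takes values in $\mathfrak h=\{u\in\mathbb R^5:\sum u_i=0\}$. Write $p_k=\sum u_i^k$, measure lengths in units of $1/(\sqrt2m)$, and rescale the field. After the quench,

$$\Phi_{tt}+D\Phi_t-\nabla^2\Phi+V'(\Phi)=0,\qquad V=\tfrac3{20}-\tfrac14p_2-\tfrac3{16}p_2^2+\tfrac54p_4. \tag{1}$$

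The damping used in Ref. [3] becomes $D=\sqrt3$. In components, $V'_i=-\mu u_i+5u_i^3-p_3$ with $\mu=\frac12+\frac34p_2$.

The entries of a critical point are roots of a cubic with no quadratic term. Up to symmetry this leaves

$$\tfrac15(2,2,2,-3,-3),\quad \tfrac12(1,1,0,-1,-1),\quad \tfrac1{\sqrt7}(1,0,0,0,-1),\quad \tfrac1{10}(1,1,1,1,-4),\quad 0. \tag{2}$$

The first gives the 20 vacua and the second gives 30 *saddles*. At each of the last three, $V''$ has the eigenvalue $-\frac57$ or $-\frac12$ on differences of the three middle entries, so it has at least two negative directions.

Take $v=\frac15(2,2,2,-3,-3)$ and the charge $q=\frac15(-4,1,1,1,1)$. Direct calculation gives

$$V'(v+\phi q)=\phi(1-\phi)(1-2\phi)\,q .$$

This *edge line* is therefore invariant under Eq. (1). It carries the kink $\phi=K(x)=1/(1+e^{-x})$, of tension $\sigma=2/15$, with a saddle at its center. Along the line, $V''$ has constant eigenvectors. Its eigenvalues are $1-6\phi(1-\phi)$ along $q$, and $1$, $1+3\phi$, $4-3\phi$ transversally.

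The 30 segments $0\le\phi\le1$ join the vacua into a cubic graph $\Gamma$, the Desargues graph. Its shortest cycles have length six.

Order the entries as $u_{(1)}\ge\dots\ge u_{(5)}$ and define the *node set*

$$\mathcal N=\{u:u_{(2)}=u_{(4)}\}.$$

It has codimension two, contains the last three points of Eq. (2), and lies at positive distance from all edge lines. A *node* is a point of space where $\Phi\in\mathcal N$.

For $u\notin\mathcal N$, clamp the entries to $[u_{(4)},u_{(2)}]$, divide by $u_{(2)}-u_{(4)}$, and subtract the mean. The result lies on $\Gamma$, and the straight path to it avoids $\mathcal N$. Thus $\mathfrak h\setminus\mathcal N$ retracts equivariantly onto $\Gamma$, whose fundamental group is free and whose universal cover is a tree.

A node-free loop consequently has a *word*: the closed walk on $\Gamma$ that remains when all backtracking is cancelled cyclically. The word of a node-free field on the torus is that of any row $y=\text{const}$. It can change only if a node appears.

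We say that a solution *ends in the word* $\mathsf w$ if all its limit points as $t\to\infty$ are static, independent of $y$, and of the following form.

- If $\mathsf w$ has length $N>0$, they are lattices of $N$ repelling walls in the order $\mathsf w$. The spacings equal $L_x/N$ up to errors exponentially small in $L_x/N$.
- If $\mathsf w$ is empty, they are vacua or chains of attracting walls of a single type. We then put $N=0$.

## III. Analytical technique

We consider sequences of boxes with $L_x=X\xi$, where $X$ is fixed and $\xi\to\infty$, and pass to subsequences freely. Constants $c,C>0$ do not depend on $\xi$. Throughout this section $D\ge1$. The growth rate $\gamma$ of long waves, at the origin and at the saddles, is given by $\gamma^2+D\gamma=\frac12$.

In Secs. III A–C the field depends on $x$ and $t$ only. We allow a force $f$ on the right of Eq. (1), with

$$\|f(t)\|_2\le\xi^{-30}e^{-t/\xi^5}. \tag{3}$$

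It will account for the second dimension.

### A. Separated walls

Take a closed walk on $\Gamma$ with steps $q_1,\dots,q_n$. Let $U$ be the periodic superposition of the kinks $q_iK(x-x_i)$, and define

$$g_i=x_{i+1}-x_i,\qquad P_i=2\,q_i\!\cdot\!q_{i+1}\,e^{-g_i},\qquad F=\max_ie^{-g_i},\qquad \hat F=F\ln(1/F).$$

If the walk backtracks, $q_i\cdot q_{i+1}=-\frac45$ and the gap is *attractive*. Otherwise the product is $+\frac15$ and the gap is *repulsive*.

Put $Z_i=-\partial U/\partial x_i$, $Q=-U''+V'(U)$ and $H=-\partial_x^2+V''(U)$. Between the midpoints of its two gaps, $U$ is the $i$th kink plus tails bounded by $C\min(Fe^{|x-x_i|},F^{1/2})$. The nearest tails solve the equation linearized at the adjacent vacuum, because $V''(v)q=q$. Hence

$$\|Q\|_\infty=O(F),\qquad \|Q\|_2+\|HZ_i\|_2=O(\hat F),\qquad \langle Z_i,Z_j\rangle=\sigma\delta_{ij}+O(\hat F).$$

The pressure $\frac12|U'|^2-V(U)$ has derivative $-U'\cdot Q$ and equals $P_i+O(F^{3/2})$ at the midpoint of gap $i$. Integrating between midpoints, and expanding the energy there about the $i$th kink, we get

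$$\langle Q,Z_i\rangle=P_{i-1}-P_i+O(F^{3/2}),\qquad E(U)=n\sigma+\sum_iP_i+O(F^{3/2}). \tag{4}$$

A single kink is linearly stable, with only its translational zero mode. A partition of unity then gives $\langle H\psi,\psi\rangle\ge c\|\psi\|_{H^1}^2$ when $F$ is small and $\psi$ is orthogonal to all $Z_i$.

Near such a chain, choose the $x_i$ so that $\psi=\Phi-U$ has this orthogonality. Set $z=\|\psi\|_{H^1}+\|\Phi_t\|_2$.

**Lemma 1.** *Fix a small $\delta>0$. Suppose $z+F\to0$ at time $t_0$, and let $t_1\le\infty$ be the first later time with $F=\delta$.*

*(i) For $t_0\le t<t_1$ we have $z\le\delta^{1/2}$ and*
$$\int_{t_0}^t(z+\hat F)\le C\ln^2\xi+C\xi^{-5}(t-t_0).$$

*(ii) All repulsive gaps tend to infinity, uniformly on this interval.*

*(iii) If $t_1=\infty$, the solution ends in the word of the walk. If $t_1<\infty$, then $E(t_1)\le n\sigma-c(\delta)$ with $c(\delta)>0$.*

*Proof.* Differentiating the orthogonality conditions gives

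$$\sigma\dot x_i=-\pi_i+O(z^2+z\hat F),\qquad \pi_i=\langle\Phi_t,Z_i\rangle .$$

In particular $|d\ln F/dt|\le Cz$. For a small constant $\kappa>0$ let

$$\mathcal G=E(\Phi,\Phi_t)-E(U)+\kappa\left(\langle\psi,\Phi_t\rangle+\tfrac D2\|\psi\|_2^2\right).$$

Coercivity of $H$ and the field equation give

$$cz^2-C\hat F^2\le\mathcal G\le C(z^2+\hat F^2),\qquad \dot{\mathcal G}\le-cz^2+C(\hat F^2+\|f\|_2^2).$$

Since $\ln F$ varies slowly, it follows that

$$z\le C(\epsilon+\hat F),\qquad \epsilon(t)=z(t_0)e^{-c(t-t_0)}+\xi^{-30}e^{-t/\xi^5}. \tag{5}$$

Thus $z$ cannot reach $\delta^{1/2}$ before $t_1$.

Project the field equation on $Z_i$ and use Eqs. (4) and (5). The shifted positions $Y_i=x_i-\pi_i/(D\sigma)$ obey

$$D\sigma\dot Y_i=P_{i-1}-P_i+O(F^{3/2}+\epsilon). \tag{6}$$

From now on we evaluate $g_i$ and $P_i$ at the $Y_i$, which does not change the error term. Put $\varphi(P)=\operatorname{sgn}(P)|P|^{1/2}$ and $S=\sum_i\varphi(P_i)$. Summation by parts gives

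$$\dot S=-\frac1{2D\sigma}\sum_i\big(\varphi(P_i)-\varphi(P_{i+1})\big)(P_i-P_{i+1})+O(F^2+\epsilon).$$

The sum is at least $cF^{3/2}$ if both kinds of gap occur. The same holds if $F\ge Ce^{-L_x/n}$, because some gap is at least $L_x/n$. Therefore

$$\dot S\le-cF^{3/2}+C\epsilon+Ce^{-L_x/n}, \tag{7}$$

and the last term is absent when both kinds of gap occur.

Let $a=\xi^{-6}$. After a time $C\ln\xi$, the positive terms in Eq. (7) are below $a^{3/2}$. Since $S^2\le CF$,

$$\frac d{dt}\operatorname{arsinh}(S/\sqrt a)\le-cF+Ca .$$

Integrating gives $\int F\le C\ln\xi+Ca(t-t_0)$. Together with $\hat F\le C(F+a)\ln\xi$ and Eq. (5), this proves (i).

There are now three cases.

*Both kinds of gap occur.* Equation (7) gives $\int F^{3/2}dt\le C$. Since $F\ge e^{-L_x/n}$, the time $t_1$ is finite. At the smallest repulsive gap $P_i$ is maximal, so

$$D\sigma\dot g_i=2P_i-P_{i-1}-P_{i+1}+O(F^{3/2}+\epsilon)\ge-C(F^{3/2}+\epsilon).$$

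The right side has bounded integral. The smallest repulsive gap therefore shrinks by at most a constant, which proves (ii).

*All gaps are repulsive.* Equation (4) gives $E-n\sigma\ge c(F+z^2)$. The left side is at most $o(1)$ for all time, so (ii) holds and $t_1=\infty$. As usual for a damped wave equation, the orbit is precompact and its limit points are static. At these points Eq. (6) gives $P_i-P_{i-1}=O(F^{3/2})$, so the spacings agree up to $O(F^{1/2})$. This also covers $n=0$.

*All gaps are attractive.* The walk stays on one edge, its word is empty, and (ii) is vacuous. If $t_1=\infty$, the limit points are static chains of one type.

Finally, suppose $t_1<\infty$. By Eq. (7), the last passage from $F=\delta/2$ to $F=\delta$ takes a time at most $C\delta^{-3/2}$. During it some wall moves a distance of order one. Since $|\dot x_i|\le C\|\Phi_t\|_2$, an energy of at least $c\delta^{3/2}$ is dissipated. ∎

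### B. Collisions

Call a sequence of states *collinear* if every weak local limit of $(\Phi,\Phi_t)$, taken around any sequence of points, has $\Phi$ on a single edge line and $\Phi_t$ parallel to it.

**Lemma 2.** *(i) The state at a finite exit time $t_1$ is collinear.*

*(ii) A collinear sequence of bounded energy evolves, within a time $\ln\xi$ and without nodes, into a chain with $z+F\to0$.*

*Proof.* (i) We have $t_1-t_0\to\infty$, because $|d\ln F/dt|\le C$. A local limit at $t_1$ therefore extends to a solution for all earlier times. By Lemma 1(ii) it contains no repulsive gap, so its chain $U$ lies on one edge. The component $\eta$ transverse to this edge obeys

$$\eta_{tt}+D\eta_t-\eta_{xx}+V''(U)\eta=O(\delta^{1/2}|\eta|).$$

Here $V''(U)\ge1$ on transverse vectors and $U_t=O(\delta^{1/2})$. The energy of $\eta$, augmented by the $\kappa$ term used in $\mathcal G$, thus decays exponentially. It is bounded in the infinite past, so $\eta=0$.

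(ii) Local limits solve Eq. (1), and so remain on their edge lines. For each fixed $T$, the field on every space-time window of size $T$ following the initial time is therefore $o(1)$-close to an edge line. This stays true if $T\to\infty$ slowly enough, with $T\le\ln\xi$. No node appears during this time.

The total dissipation is bounded, so on some unit time interval within it $\int\|\Phi_t\|_2^2\,dt\to0$. Let $\Psi$ be the average of $\Phi$ against a smooth bump $\vartheta(t)$ on this interval. Averaging the equation gives $-\Psi''+V'(\Psi)\to0$ in $L^2$. Testing it with $\vartheta\,(\Phi-\Psi)$ gives a time at which $\|\Phi-\Psi\|_{H^1}+\|\Phi_t\|_2\to0$.

Local limits of $\Psi$ are static solutions of finite energy on edge lines, hence vacua or single kinks. The energy bound allows only boundedly many kinks. Let $U$ be the chain they form. Then $\Psi-U\to0$ uniformly, and locally in $H^1$. Test the difference of the equations for $\Psi$ and $U$ with $\Psi-U$. Since $V''>0$ near the vacua, we obtain $\|\Psi-U\|_{H^1}\to0$. ∎

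Lemmas 1 and 2 can now be applied alternately. Each round preserves the word and, by Lemma 1(iii), lowers the number of walls. So after finitely many rounds *a collinear sequence of bounded energy ends in its own word.*

### C. Birth of the walls

Every solution of the homogeneous equation

$$\ddot\Theta+D\dot\Theta+V'(\Theta)=0 \tag{8}$$

tends to a critical point. Let $A:\mathbb R/X\mathbb Z\to\mathfrak h\times\mathfrak h$ be a $C^2$ loop of initial data, and let $\Theta(s,t)$ be its evolution. Call $A$ *admissible* if no point of it flows to a critical point in $\mathcal N$, and if it is transverse to the stable manifolds of the saddles.

The unstable manifold of a saddle lies in its edge line. An admissible loop therefore meets the stable manifolds at finitely many points $s_j$, and $\Theta(\cdot,t)$ approaches the edge lines uniformly. Let $\mathsf w(A)$ be its word at large $t$.

**Lemma 3.** *Suppose $(\Phi,\Phi_t)(x,0)=A_\xi(x/\xi)$, where $A_\xi\to A$ in $C^2$ and $A$ is admissible. At a time $O(\ln\xi)$ the state is collinear, has bounded energy, and has word $\mathsf w(A)$.*

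*Proof.* Let $\Theta$ and the $s_j$ now refer to $A_\xi$, and define

$$\omega=e^{\gamma t}/\xi,\qquad r=e^{\gamma t}\min\big(1,\operatorname{dist}(x/\xi,\{s_j\})\big),\qquad b=e^{-ct}+r(1+r)^{-2}.$$

By transversality, a trajectory stays near a saddle until $r$ is of order one. Its distance from the saddle is integrable over this period, so perturbations grow at most like $Ce^{\gamma t}$. It then converges to a vacuum, where the decay rates are at least $\min(D/2,1/D)>\gamma$. Duhamel's formula for the first two derivatives gives

$$|\partial_x^k\Theta|\le C\omega^k(1+r)^{-k-1}\quad(k=1,2).$$

Moreover $(\Theta,\dot\Theta)$ is within $C/(1+r)$ of a vacuum, and within $Cb$ of a vacuum or saddle. In particular $\|\Theta_{xx}\|_2\le C\omega^{3/2}$.

The difference $\psi=\Phi-\Theta$ obeys

$$\psi_{tt}+D\psi_t-\psi_{xx}+V''(\Theta)\psi=\Theta_{xx}+f+O(|\psi|^2). \tag{9}$$

We claim that, while $\omega\le1$, the propagator of the left side is bounded in $H^1\times L^2$ by $Ce^{\beta(t-t')}$, where $\beta=5\gamma/4$.

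The function $w=e^{-\beta t}\psi$ satisfies a damped wave equation with potential $B=V''(\Theta)+\beta^2+D\beta$. Since $\beta^2+D\beta>\frac12$, we have $B+C_1b\ge c$ for large $C_1$. The time derivative of $B+C_1b$ is $O(b)$. Integrate the density $|w_t|^2+|w_x|^2+w\cdot(B+C_1b)w$ against the weight

$$\Omega=\exp\{C_2[e^{-ct}+(1+r)^{-1}]\}.$$

This weight is bounded above and below. For large $C_2$, the inequality $\Omega_t\le-cC_2b\,\Omega$ absorbs every $O(b)$ term. The flux term is controlled by $|\Omega_x|\le C\omega\Omega$, and $\omega$ has bounded time integral. This proves the claim.

Because $\beta<3\gamma/2$, Eq. (9) and a continuity argument give

$$\|\psi\|_{H^1}+\|\psi_t\|_2\le C\omega^{3/2}$$

until $\omega$ reaches a small fixed value. At that time the energy is bounded and the word is $\mathsf w(A)$.

Take a local limit at that time, and shift it to $t=0$. The limit of $\Theta$ is a vacuum or lies on the unstable manifold of one saddle, so it lies on an edge line. The component of $\Phi$ transverse to this line is $O(e^{3\gamma t/2})$ as $t\to-\infty$. It solves the homogeneous form of Eq. (9), up to a coefficient of size $O(e^{3\gamma t/2})$. It can therefore grow no faster than $e^{\beta t}$, and must vanish. ∎

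### D. The second dimension

**Proposition.** *Let $1\le L_y\le\xi^2$. Suppose that the $y$-average of the initial data satisfies the hypothesis of Lemma 3, and that*

$$\|\partial_y(\Phi,\Phi_t)\|_{H^1\times L^2}\le e^{-\Lambda\ln^2\xi}\quad\text{at }t=0,\qquad\Lambda\to\infty. \tag{10}$$

*Then, for all large $\xi$, the solution of Eq. (1) ends in the word $\mathsf w(A)$.*

*Proof.* Let $\bar\Phi$ be the $y$-average. As long as

$$\|\Phi-\bar\Phi\|_\infty\le\xi^{-20}e^{-t/\xi^5}, \tag{11}$$

$\bar\Phi$ solves the one-dimensional equation with a force obeying Eq. (3). If Eq. (11) ever fails, switch that force off at the first such time. The preceding lemmas apply to the resulting solution. Along a subsequence it spends a total time $O(\ln\xi)$ outside boundedly many stages of the kind described in Lemma 1.

The field $\eta=\Phi_y$ solves the linearized equation and has zero $y$-average. Outside those stages its energy norm grows at a bounded exponential rate. Within them, put $\mathcal H=-\nabla^2+V''(\bar\Phi)$ and

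$$J=\tfrac12\|\eta_t\|^2+\tfrac12\langle\mathcal H\eta,\eta\rangle+\tfrac D2\langle\eta,\eta_t\rangle+\tfrac{D^2}4\|\eta\|^2 .$$

This is equivalent to the squared energy norm, and

$$\dot J=-\tfrac D2\big(\|\eta_t\|^2+\langle\mathcal H\eta,\eta\rangle\big)+O(z+\|\Phi-\bar\Phi\|_\infty)J .$$

The bounds on $H$ in Sec. III A give $\mathcal H\ge(2\pi/L_y)^2-C(z+\hat F)$ on functions with zero $y$-average. Hence

$$\dot J\le\big[-c\xi^{-4}+C(z+\hat F+\xi^{-20})\big]J .$$

By Lemma 1(i), the energy norm of $\eta$ is at most $\exp[(C-\Lambda)\ln^2\xi-ct/\xi^4]$. Since $\|\Phi-\bar\Phi\|_\infty\le CL_y^{1/2}\|\eta\|_{H^1}$, Eq. (11) cannot fail. So $\Phi-\bar\Phi$ decays, and $\bar\Phi$ ends in $\mathsf w(A)$. Every subsequence has a further subsequence for which this holds, which proves the statement. ∎

### E. Random words

We use Kesten's theorem [12]: if $\alpha,\alpha'$ freely generate a subgroup of a countable group, then $\alpha+\alpha^{-1}+\alpha'+\alpha'^{-1}$ has norm $2\sqrt3$ in the regular representation.

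**Lemma 4.** *Let $W_1,W_2,\dots$ be independent, with $S_5$-invariant laws. Consider a path in $\mathfrak h$ made of $n\ge2$ pieces. Piece $j$ is an equivariant function of $(W_j,W_{j+1})$, starts at a point $u_j(W_j)$, and ends at $u_{j+1}(W_{j+1})$.*

*(i) The probability that the path avoids $\mathcal N$, and that its lift to the tree has endpoints within distance $k$, is at most $C2^ke^{-n/200}$.*

*(ii) If instead the path is closed, with $W_{n+1}=W_1$, the probability that it avoids $\mathcal N$ and has empty word is at most $20e^{-n/200}$.*

*Proof.* Let $\mathsf H\subset S_5$ be the group of order 20 generated by $\mathsf c:i\mapsto i+1$ and $\mathsf d:i\mapsto2i$ (mod 5). Let $\tilde{\mathsf H}$ consist of all lifts of its elements to the universal cover of $\mathfrak h\setminus\mathcal N$. It acts on the tree with finite stabilizers.

Let $\alpha$ and $\beta$ be any lifts of $\mathsf c$ and $\mathsf d$. Then $\alpha'=\beta\alpha\beta^{-1}$ lifts $\mathsf c^2$. The lifts of the powers of $\mathsf c$ act freely on the tree, so they form a free group. The elements $\alpha$ and $\alpha'$ have equal translation lengths. If they commuted we would have $\alpha'=\alpha^{\pm1}$, contradicting $\mathsf c^2\ne\mathsf c^{\pm1}$. Hence they generate a free group of rank two.

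For a unit vector $e\in\ell^2(\tilde{\mathsf H})$, put $d_1=\|\alpha e-e\|$ and $d_2=\|\beta e-e\|$. Kesten's theorem gives

$$4-2\sqrt3\le d_1^2+(d_1+2d_2)^2\le(3+\sqrt5)(d_1^2+d_2^2).$$

Now choose any lift $s(h)$ of each $h\in\mathsf H$, and let $\mathsf T=\frac1{20}\sum_hs(h)$. The variance of the 20 vectors $s(h)e$ is $1-\|\mathsf Te\|^2$. It is at least the average variance of the triples indexed by $(h,h\mathsf c,h\mathsf d)$. Each triple has variance at least $(d_1^2+d_2^2)/9$, with $\alpha=s(h)^{-1}s(h\mathsf c)$ and $\beta=s(h)^{-1}s(h\mathsf d)$. Thus

$$1-\|\mathsf T\|^2\ge\frac{4-2\sqrt3}{9(3+\sqrt5)}>\frac1{100},\qquad \|\mathsf T\|\le e^{-1/200}. \tag{12}$$

Fix the $W_j$ and rotate them by independent uniform elements $k_j\in\mathsf H$. This does not change their law. We may assume that no $u_j$ lies in $\mathcal N$, and we fix lifts $\tilde u_j$.

Lift the piece determined by $(W_j,hW_{j+1})$, starting at $\tilde u_j$. It ends at $s_j(h)\tilde u_{j+1}$ for a unique lift $s_j(h)$ of $h$. If the piece meets $\mathcal N$, choose $s_j(h)$ arbitrarily. Up to an overall symmetry, the lifted path runs from $\tilde u_1$ to

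$$s_1(h_1)\cdots s_n(h_n)\,\tilde u_{n+1},\qquad h_j=k_j^{-1}k_{j+1}.$$

For the open path the $h_j$ are independent and uniform. By Eq. (12), the product takes any given value with probability at most $e^{-n/200}$. At most $C2^k$ values give distance at most $k$, which proves (i).

For the closed path the $h_j$ are conditioned on $h_1\cdots h_n=1$, an event of probability $1/20$. The word is empty only if the product of the $s_j(h_j)$ is the identity. This proves (ii). ∎

## IV. Results

### A. The final state after a weak quench

Let $W$ be $\mathfrak h$-valued white noise on the torus. Let $\chi$ be a fixed smooth kernel of compact support and unit integral. We start from

$$\Phi=\varepsilon\,\chi*W,\qquad\Phi_t=0 .$$

These data have a fixed correlation length in both directions, and in a large box they typically contain many nodes. Define

$$\xi^2=\frac{4\ln(1/\varepsilon)}{\gamma\sqrt{D^2+2}} .$$

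Let $G(s)$ be the centered Gaussian loop in $\mathfrak h$, of period $X$, with covariance $\sum_{j\in\mathbb Z}e^{-(s-s'+jX)^2/2}$ times the identity. Almost surely it avoids $\mathcal N$, so it has a word $\mathsf w(G)$.

**Theorem 1.** *Let $D\ge8$ and $\varepsilon\to0$, with $L_x=X\xi$, $L_y\ge1$ and $R\ln L_x\to0$. With probability tending to one the solution ends in a word, and the law of this word converges to that of $\mathsf w(G)$. In particular,*

$$\Pr(\text{lattice})\to p(X)=\Pr\big(\mathsf w(G)\text{ is not empty}\big).$$

*The limit does not depend on $D$, $\chi$ or $L_y$, and it satisfies*

$$1-p(X)\le Ce^{-cX^{2/3}} .$$

*There is also a universal constant $0<\nu<\infty$ such that $|\mathsf w(G)|/X\to\nu$ in probability as $X\to\infty$.*

The final wall density in this regime is therefore $\nu/\xi$. It decreases only as $[\ln(1/\varepsilon)]^{-1/2}$ when the noise is weakened.

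*Proof. Step 1: the linear stage.* Use the same Gaussian Fourier coefficients for all boxes. A free mode of wave vector $k$ grows no faster than $Ce^{(\gamma-c\min(k^2,1))t}$. For small $k$ its rate is

$$\gamma-k^2/\sqrt{D^2+2}+O(k^4).$$

Let $t_*\sim\gamma^{-1}\ln(1/\varepsilon)$ be the time at which the standard deviation of the constant mode of the linear solution reaches that of $G$. Put $\tau=t-t_*$.

We use the Banach algebra norm $\|u\|_*=\sum_k(1+\xi|k|)^2|u_k|$. Almost surely, the linear solution converges in this norm to $e^{\gamma\tau}G(x/\xi)$, and is bounded by $Me^{\gamma\tau/2}$ for $\tau\le0$ with a finite random $M$. Indeed, for $t\ge t_*/2$ the modes are suppressed by $e^{-c\xi^2\min(k^2,1)}$. At earlier times, powers of $\xi$ are dominated by $e^{\gamma\tau/2}$.

The nonlinearity is cubic. Duhamel iteration is therefore a contraction in the norm $\sup_{\tau\le-T}e^{-\gamma\tau/2}\|\cdot\|_*$, for large $T=T(M)$, and it passes to the limit term by term. At $\tau=-T$, the $y$-average of $(\Phi,\Phi_t)$ thus converges in $C^2$, as a function of $s=x/\xi$, to a loop $A$. This loop consists of the solutions of Eq. (8) with $\Theta\sim e^{\gamma\tau}G(s)$ as $\tau\to-\infty$.

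The field $\Phi_y$ contains only modes with $|k|\ge2\pi/L_y$, and $\int\|\Phi\|_*^2\,dt$ is bounded. By Gronwall's inequality its norm at $\tau=-T$ is at most $\xi^Ce^{-c\xi^2/L_y^2}$. Since $R\ln L_x\to0$, this gives Eq. (10).

*Step 2: the loop $A$ is admissible and has word $\mathsf w(G)$.* On trajectories leaving the origin, $V\le\frac3{20}$, that is, $5p_4\le p_2+\frac34p_2^2$. Put $I=\max u_i^2$ and use $p_4\ge I^2+(p_2-I)^2/4$. We obtain

$$\tfrac12p_2^2-(1+\tfrac52I)p_2+\tfrac{25}4I^2\le0 .$$

The discriminant must be nonnegative, which forces $I<1$. Hence $V''<15<D^2/4$.

For any two entries, $w=e^{D\tau/2}(u_i-u_j)$ obeys

$$\ddot w=\big[\tfrac14D^2+\mu-5(u_i^2+u_iu_j+u_j^2)\big]w .$$

The bracket is positive. If $w$ and $\dot w$ start positive they remain so, and the ordering of the entries is preserved. A trajectory starting off $\mathcal N$ therefore stays off it.

Such a trajectory cannot converge to a critical point in $\mathcal N$. Near one, the bracket for the second and fourth entries exceeds $D^2/4$ by a fixed amount, so their difference would grow exponentially.

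For transversality, let $\eta$ be a tangent vector to the unstable manifold of the origin, along a trajectory tending to a saddle. Then $w=e^{D\tau/2}\eta$ obeys $\ddot w=(D^2/4-V'')w$, so $|w|^2$ is convex. The four-dimensional space of these $w$ decays as $\tau\to-\infty$. By convexity it meets the four-dimensional space decaying as $\tau\to+\infty$ only at zero. The latter space is tangent to the seven-dimensional stable manifold of the saddle, so the former cannot be.

The amplitudes in $\mathfrak h$ that lead to saddles thus form a smooth hypersurface. The constant mode of $G$ is an independent nondegenerate Gaussian, so by Sard's theorem $G$ is almost surely transverse to it. The Proposition now gives the convergence in law.

*Step 3: the probability.* Write $G$ as white noise convolved with a multiple of $e^{-s^2}$. Let $G_\ell$ be obtained by smoothly cutting off this kernel at distance $\ell$.

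Since $\mathcal N$ has codimension two, $\operatorname{dist}(G(s),\mathcal N)^{-1}$ has finite moments of all orders below two. If $G$ comes within $d$ of $\mathcal N$ on a unit interval where $|G'|\le M$, then $\int\operatorname{dist}^{-3/2}ds\ge cd^{-1/2}/M$ there. The probability of such a close approach is therefore at most $Cd^{1/4}$, on taking $M=d^{-1/4}$.

Call a unit interval *bad* if $\sup|G-G_\ell|$ on it exceeds a small fixed multiple of $\inf\operatorname{dist}(G,\mathcal N)$. An interval is bad with probability at most $Ce^{-c\ell^2}$. If no interval is bad, the two loops have the same word. Applying Lemma 4(ii) to $G_\ell$, with blocks of noise of width at least $2\ell$, gives

$$1-p(X)\le20e^{-\lfloor X/2\ell\rfloor/200}+CXe^{-c\ell^2}.$$

Choose $\ell=X^{1/3}$.

*Step 4: the number of walls.* Consider first the process on the line, with covariance $e^{-s^2/2}$. Let $d(s,s')$ be the distance in the tree between the lifted values at $s$ and $s'$.

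The retracted path over a unit interval has length at most $C\int|G'|/\operatorname{dist}(G,\mathcal N)$. This has a finite moment of order $3/2$, and the same holds uniformly for $G_\ell$. The process $d$ is stationary, ergodic, subadditive and integrable. Kingman's theorem [13] then gives $d(0,X)/X\to\nu<\infty$, almost surely and in mean.

Replacing $G$ by $G_\ell$ changes $d(0,X)$ by at most a constant plus contributions from the bad intervals. By Hölder's inequality their mean is at most $CXe^{-c\ell^2}$. Lemma 4(i), with $k=n/200$, now gives

$$\nu\ge\frac1{400\,\ell}-Ce^{-c\ell^2},$$

which is positive for large $\ell$.

Finally, divide the circle into four equal arcs. On any two adjacent arcs, the periodic process can be coupled to the process on the line with error $e^{-cX^2}$. So, with high probability, each arc spans a tree distance $\nu X/4+o(X)$ and each adjacent pair spans $\nu X/2+o(X)$. Only $o(X)$ steps cancel at each of the four joints, and the word has length $\nu X+o(X)$. ∎

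### B. Arbitrary aspect ratio

The next result includes the square box and the damping used in Ref. [3].

**Theorem 2.** *Fix $D\ge1$ and $R>0$.*

*(i) Fix any nonempty word. For all sufficiently large $L_x$, a nonempty $C^3$-open set of initial data ends in that lattice. It therefore forms with positive probability in every ensemble of full support.*

*(ii) Let $(\Phi,\Phi_t)$ initially be $\mathfrak h\times\mathfrak h$-valued white noise convolved with $\chi_1(x/\xi)e^{-y^2/\xi'^2}$. Here $\chi_1$ is smooth, supported in $[-1,1]$, and has nonzero integral. Normalize the $y$-average to any fixed nonzero variance. If $L_x=X\xi\to\infty$ and $\xi'/(L_y\ln\xi)\to\infty$, then*

$$\liminf\Pr(\text{lattice})\ge1-20e^{-\lfloor X/2\rfloor/200}.$$

*Proof.* (i) Let $A$ trace the word along $\Gamma$ with zero field velocity. Parametrize it smoothly, pausing at the vertices and crossing the midpoints at nonzero speed. Each point stays on its edge line under Eq. (8), so $A$ is admissible and has the given word. Take $\xi=L_x$. The Proposition applies to every sequence of data within $e^{-\xi}$ of $A(x/\xi)$.

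(ii) Modes that depend on $y$ are suppressed by $e^{-\pi^2\xi'^2/L_y^2}$, which gives Eq. (10). The average is a Gaussian loop $A(x/\xi)$ whose constant mode is nondegenerate in $\mathfrak h\times\mathfrak h$.

By the stable manifold theorem, the data flowing to critical points in $\mathcal N$ lie in countably many submanifolds of codimension at least two. By Sard's theorem $A$ is therefore almost surely admissible. The value $\Theta(s,t)$ depends equivariantly on the noise within distance one of $s$. Apply Lemma 4(ii) to $\Theta(\cdot,t)$, let $t\to\infty$, and use the Proposition. ∎

The data in (ii) are strongly correlated along $y$. The last result needs no such assumption.

### C. A bound for general quenches

**Theorem 3.** *Let $D\ge0$, $L_x$ and $L_y$ be arbitrary. Suppose the initial data are smooth, and that their value at each point is an $S_5$-equivariant function of white noise within distance $\ell$. Their amplitude is unrestricted. Let $t_{\rm node}$ be the supremum of the times at which a node is present. Then for every $t$,*

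$$\Pr(\text{the field tends to a vacuum and }t_{\rm node}<t)\le20\exp\left(-\frac1{200}\left\lfloor\frac{L_x}{2(t+\ell)}\right\rfloor\right).$$

*Proof.* Divide the torus into $n=\lfloor L_x/2(t+\ell)\rfloor$ equal strips parallel to the $y$ axis. We may assume $n\ge2$. By causality, the field at time $t$ on the center line of a strip depends only on the noise in that strip. Between adjacent center lines it depends only on those two strips. Lemma 4(ii) therefore applies to the row $y=0$.

If no node occurs from time $t$ onward, the word of this row is conserved. A field that tends to a vacuum must then have an empty word already at time $t$. ∎

Thus, in a long box, a field that reaches the vacuum must with high probability still contain nodes at times comparable to $L_x$.

## V. Summary

We have derived lattice formation in the $S_5\times Z_2$ model from its field equation. Annihilating walls cannot push repelling walls together, so the reduced sequence of charges present at birth is the sequence in the final lattice. Symmetry and locality make it very unlikely that this sequence is empty. For a weak quench this determines the whole limiting distribution of final states, in boxes whose sides need differ by little more than a logarithmic factor.

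Some of the numerical findings of Ref. [3] remain unproved. We have not obtained the formation probability at fixed $R$ for hot isotropic data, or the crossover near $R=0.4$. In that regime our results are the positivity in Theorem 2(i) and the bound of Theorem 3, whose constant is too weak to be informative at the simulated sizes. Theorem 1 also assumes stronger damping than was simulated, although this enters only in Step 2 of its proof. An estimate of the lifetime of the nodes would, through Theorem 3, extend the conclusion to hot quenches.
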